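\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpx}{\mathbb{F}_p^{\times}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\phip}{\varphi_p}
\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem*{MainThm}{Theorem}
\newtheorem*{OestThm}{Theorem (Oesterl\'e)}
\newtheorem*{IrrThm}{Theorem in the irreducible case}
\newtheorem*{RedThm}{Theorem in the reducible case}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[A short proof of the uniform bound for homotheties]
{A short proof of the uniform bound for homotheties in the Galois image
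of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~David proved that the mod $p$ Galois image of an elliptic curve over a
number field $K$ contains a subgroup of index at most $12$ of the
homotheties, once $p$ exceeds an explicit bound depending only on $K$. We
give a short proof of her theorem. Like the original, it relies on
Oesterl\'e's bound for torsion points. It does without the classification of
the subgroups of $\GL_2(\Fp)$, the exclusion of exceptional images,
Raynaud's theorem on finite flat group schemes, and N\'eron models. It also
replaces the explicit bound by roughly its square root.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a simpler proof of a theorem of David \cite{Dav} on the
homotheties through which Galois acts on the torsion points of an elliptic
curve.

Throughout, $K$ is a number field of degree $d$ and class number $h$, with
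absolute Galois group $G_K$. Let $E$ be an elliptic curve over $K$ and
$p\geq5$ a prime. We write $\phip\colon G_K\to\GL(E_p)\simeq\GL_2(\Fp)$ for
the representation on the $p$-torsion, and $G_p$ for its image. The
determinant of $\phip$ is the mod $p$ cyclotomic character $\chi$. We
identify the group of homotheties with $\Fpx$.

For a curve without complex multiplication, Serre \cite{Se} showed that
$\phip$ is surjective for all large $p$, and asked whether the threshold can
be chosen independently of $E$. If one asks only for many homotheties in
$G_p$, there is such a uniform threshold, and complex multiplication may be
allowed. Eckstein \cite{Eck} obtained results of this kind which left out one
reducible case, and David \cite{Dav} gave the complete answer. We prove her
theorem in the following form.

\begin{MainThm}
Let $p$ be unramified in $K$.
\begin{itemize}
\item If $\phip$ is irreducible, then $G_p$ contains the square of every
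homothety. When $p\equiv1\pmod 4$, it contains every homothety.
\item If $\phip$ is reducible and $p>(1+3^{3dh})^2$, then the index of
$G_p\cap\Fpx$ in $\Fpx$ divides $8$ or $12$.
\end{itemize}
\end{MainThm}

The statement in \cite{Dav} has the same conclusions under stronger
hypotheses: $K\neq\Q$, with $p\geq17$ in the first case and
$p>(1+3^{6dh})^2$ in the second. David later refined the reducible case for
Galois $K$ and a larger bound, by means of an effective Chebotarev theorem
\cite{Dav2}. Homotheties in $p$-adic images have since been studied by
Lombardo and Tronto \cite{LT} over $\Q$, and by Galateau and Mart\'inez
\cite{GM} for abelian varieties. To our knowledge, \cite{Dav} has remained
the only proof of its full statement.

Besides textbook facts on elliptic curves and the Hilbert class field, we use
one result, which \cite{Dav} also uses. It is an explicit form of Merel's
theorem \cite{Mer}, and its proof is published in
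\cite[(1.1) and \S6]{DKSS}.

\begin{OestThm}
If an elliptic curve over a number field of degree $n$ has a rational point
of prime order $p>43$, then $p\leq(1+3^{n/2})^2$.
\end{OestThm}

An input of this nature cannot be avoided. If $E(K)$ has a point of order
$p$, then the identity is the only homothety in $G_p$. So the theorem to be
proved already bounds such $p$ independently of $E$.

Section~\ref{sec:groups} contains two elementary facts about subgroups of
$\GL_2(\Fp)$ with surjective determinant. They take the place of the case
analyses of \cite{Dav}.

Section~\ref{sec:irr} deduces the irreducible case from the first fact. In
\cite{Dav}, this case goes through Dickson's classification, and the
exceptional subgroups are ruled out by describing inertia at $p$ for each
type of reduction. Neither step is needed, because the conclusion holds for
every irreducible group with surjective determinant, exceptional or not.

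Section~\ref{sec:red} treats the reducible case. We keep David's general
plan, which comes from Mazur \cite{Maz} and Momose \cite{Mom}: the isogeny
character has an exponent $a_\p\in\{0,4,6,8,12\}$ at each place $\p$ above
$p$, and either these exponents produce homotheties or $p$ is small. The
exponents are usually obtained from Raynaud's theorem \cite{Ray}, as in
\cite[\S3.1]{Dav} and in the recent exposition \cite{MJ2}. Here they are read
off from the valuation of one torsion point. The second fact of
Section~\ref{sec:groups} then shows that the index of $G_p\cap\Fpx$ divides
every difference $a_\p-a_{\p'}$. This handles all pairs of exponents at once
and explains the numbers $8$ and $12$.

\section{Subgroups of $\GL_2(\Fp)$ with surjective determinant}
\label{sec:groups}

Fix, for the rest of the paper, a generator $\gamma$ of $\Fpx$. In this
section $G$ is a subgroup of $\GL_2(\Fp)$ containing an element $g$ of
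determinant $\gamma$. Since $\gamma$ is not a square, $g$ is not a homothety.

\subsection{Irreducible subgroups}

The count below is the classical one for finite subgroups of
$\mathrm{PGL}_2$, going back to Klein and Jordan, but we need only one
inequality from it. The two identities that express $\det g$ as a product are
taken from \cite[\S2.3]{Dav}, whose arguments David credits to Boxall.

\begin{proposition}\label{prop:irr}
If $G$ acts irreducibly on $\Fp^2$, then it contains one of the homotheties
$\gamma$ and $-\gamma$.
\end{proposition}

\begin{proof}
Replacing $G$ by $\{\pm1\}G$, we may assume that $-1\in G$, and we must then
show that $Z=G\cap\Fpx$ contains $\gamma$.

If $p$ divides $|G|$, then $G$ contains a transvection. By irreducibility, it
also contains a conjugate of it with a different fixed line. In a basis taken
from these two lines, their powers are all the elementary matrices. So
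$G\supset\SL_2(\Fp)$, and $G=\GL_2(\Fp)$.

Assume now that $p\nmid|G|$. Each $u\in G\setminus Z$ is semisimple, so has
exactly two eigenlines over $\overline{\mathbb F}_p$. Let $T_u$ be the
subgroup of $G$ preserving each of them. Its normalizer $N_u$ in $G$ permutes
the two lines, so $[N_u:T_u]\leq2$. We have $T_w=T_u$ for all
$w\in T_u\setminus Z$, so the sets $T_u\setminus Z$ partition $G\setminus Z$.
Let $C_u$ be the union of the $[G:N_u]$ conjugates of $T_u\setminus Z$. Any
two sets $C_u$ are equal or disjoint, and
\begin{equation}\label{eq:count}
\frac{|C_u|}{|G|}
=\frac1{[N_u:T_u]}\left(1-\frac1{[T_u:Z]}\right)\geq\frac14 .
\end{equation}

If the eigenvalues of $g$ are not in $\Fp$, then $\gamma=g^{p+1}\in Z$. If
some $w\in G$ exchanges the eigenlines of $g$, then
$\gamma=g\cdot wgw^{-1}\in Z$. So we may assume that the eigenlines are
defined over $\Fp$ and that $N_g=T_g$. By irreducibility $T_g\neq G$, whence
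\[
|C_g|=|G|-[G:T_g]\,|Z|<|G\setminus Z|.
\]
There is therefore a set $C_u$ disjoint from $C_g$. Both miss the identity,
so \eqref{eq:count} gives $1-1/[T_g:Z]+1/4<1$, that is, $[T_g:Z]<4$. But the
determinant maps $T_g/Z$ onto $\Fpx/Z^2$, and this group has order
$2[\Fpx:Z]$ because $-1\in Z$. Hence $Z=\Fpx$.
\end{proof}

\subsection{Triangular subgroups}

As observed in \cite[\S3.3]{Dav}, the $p$-th power of a triangular matrix
with diagonal $(b,b)$ is the homothety $b$. When the determinant is
surjective, the diagonal $(b,b^{-1})$ serves equally well.

\begin{proposition}\label{prop:borel}
Let $G$ be upper triangular. If some $u\in G$ has diagonal $(b,b^{-1})$, then
$G$ contains the homothety $b$.
\end{proposition}

\begin{proof}
Write $b=\gamma^n$, and let $(\gamma^k,\gamma^{1-k})$ be the diagonal of $g$.
Then $g^{2n}u^{1-2k}$ has diagonal $(b,b)$. Take its $p$-th power.
\end{proof}

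\section{The irreducible case}\label{sec:irr}

From now on, $p$ is unramified in $K$. Since $\Q(\mu_p)/\Q$ is totally
ramified at $p$, the character $\chi$ maps each inertia group of $G_K$ above
$p$ onto $\Fpx$. In particular, Section~\ref{sec:groups} applies to $G_p$.

\begin{IrrThm}
If $\phip$ is irreducible, then $G_p$ contains $(\Fpx)^2$. If moreover
$p\equiv1\pmod4$, then $G_p$ contains $\Fpx$.
\end{IrrThm}

\begin{proof}
By Proposition~\ref{prop:irr}, $G_p$ contains $\gamma$ or $-\gamma$, and
hence $\gamma^2$. If $p\equiv1\pmod4$, then $-1$ is a square and so lies in
$G_p$. In that case $\gamma\in G_p$.
\end{proof}

\section{The reducible case}\label{sec:red}

Let $W\subset E_p$ be a $G_K$-stable subgroup of order $p$, and let
$\la\colon G_K\to\Fpx$ be the \emph{isogeny character}, which gives the
action on $W$. In a suitable basis, $\phip$ is upper triangular with diagonal
$(\la,\chi\la^{-1})$.

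\subsection{Action of the decomposition groups}\label{ssec:dec}

Let $\q$ be a finite place of $K$, possibly above $p$, whose residue field
has $q$ elements. Fix an embedding $\overline K\subset\overline{K_\q}$, and
let $I_\q\subset D_\q\subset G_K$ be the inertia and decomposition groups.
For an integer $n\geq0$, say that $\sigma\in D_\q$ has \emph{degree} $n$ if
it acts on the residue field of $\overline{K_\q}$ by $c\mapsto c^{q^n}$. Thus
$I_\q$ is the set of elements of degree $0$.

If $j(E)$ is integral at $\q$, there is an isomorphism $f\colon E\to E'$ over
a finite extension of $K_\q$, where $E'$ is given by an integral Weierstrass
equation with unit discriminant \cite[VII.5.5]{Sil}. Composing $f$ with
reduction gives a homomorphism $\red$ from $E(\overline{K_\q})$ to the
reduced elliptic curve $\widetilde E$. When $\q\nmid p$, it is injective on
$W$ \cite[VII.2.1 and VII.3.1]{Sil}.

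The next lemma is standard. The argument for its second part is that of Serre
and Tate \cite[\S2]{ST}, written with Weierstrass equations.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item If $j(E)$ is not integral at $\q$, then $\la^2=1$ on $D_\q$ or
$\la^2=\chi^2$ on $D_\q$.
\item Suppose that $j(E)$ is integral at $\q$ and that $\red(W)\neq0$. For
each $\sigma\in D_\q$ of degree $n$, there is an integer $t$ such that
\[
t^2\leq4q^n\qquad\text{and}\qquad
\la(\sigma)^2-t\la(\sigma)+q^n=0\ \text{ in }\Fp .
\]
In particular, $\la^{12}=1$ on $I_\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $K_\q$, the curve $E$ is the twist of a Tate curve by a character of
order at most $2$ \cite[V.5.3]{Sil2}. The $p$-torsion of a Tate curve is an
extension of $\Z/p\Z$ by $\mu_p$.

(2) The isomorphism
$\iota=f\circ({}^\sigma\!f)^{-1}\colon{}^\sigma\!E'\to E'$ relates two
integral equations with unit discriminant, so it reduces to an isomorphism
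\cite[VII.1.3(b)]{Sil}. Reducing the identity
$f(\sigma P)=\iota(\sigma(f(P)))$ gives $\red(\sigma P)=\alpha(\red P)$,
where $\alpha$ is the $q^n$-power Frobenius map followed by the reduction of
$\iota$. This $\alpha$ is an endomorphism of $\widetilde E$ of degree $q^n$.
It satisfies $\alpha^2-t\alpha+q^n=0$ with $t=\alpha+\hat\alpha\in\Z$, and
$t^2\leq4q^n$ by positivity of the degree \cite[III.6.2 and III.6.3]{Sil}. On
the group $\red(W)$, which has order $p$, it acts as $\la(\sigma)$. This
gives the equation. For $n=0$ we have $|t|\leq2$, and every root of
$X^2-tX+1$ then has order dividing $4$ or $6$.
\end{proof}

Since $\chi$ is unramified outside $p$, we obtain at once:

\begin{corollary}\label{cor:unr}
The character $\la^{12}$ is unramified at every finite place not above $p$.
\end{corollary}

\subsection{Inertia at the places above $p$}\label{ssec:inertia}

The following statement is due to Mazur \cite[\S5]{Maz} over $\Q$ and to
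Momose \cite[\S2]{Mom} in general. We prove it with Serre's method of reading
a character of inertia from a valuation \cite[\S1]{Se}. We apply the method
to a coordinate defined over $K$, so that the whole inertia group is treated
directly.

\begin{proposition}\label{prop:ap}
For each place $\p$ above $p$, there is $a_\p\in\{0,4,6,8,12\}$ such that
$\la^{12}=\chi^{a_\p}$ on $I_\p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(1), we may assume that $j(E)$ is integral at $\p$.
Let $v$ be the valuation of $\overline{K_\p}$ with $v(p)=1$, and $\m$ its
maximal ideal. As $p$ is unramified, $v(K^\times)=\Z$. Write
$E\colon y^2=x^3+Ax+B$ over $K$, and choose $u\in\overline{K_\p}$ with
\[
v(u)=\min\bigl(v(A)/4,\;v(B)/6\bigr)\in\tfrac14\Z\cup\tfrac16\Z .
\]
The coefficients $A/u^4$ and $B/u^6$ are integral, and one of them is a unit.
Since $j(E)$ is integral and $p\geq5$, the equation they define has unit
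discriminant. So we can take $f(x,y)=(x/u^2,y/u^3)$. By
Lemma~\ref{lem:local}(2), we may assume that $\red(W)=0$. Then $f(W)$ lies in
the formal group of $E'$, where $f(P)$ has parameter $uz(P)\in\m$, with
$z=-x/y$ \cite[VII.2.2]{Sil}.

Fix $P\neq0$ in $W$. Multiplication by $n$ in the formal group is an integral
power series $[n](T)=nT+\cdots$, so
\begin{equation}\label{eq:z}
z(nP)/z(P)\equiv n\pmod\m\qquad(1\leq n\leq p-1).
\end{equation}
The numbers $z(nP)$ thus have the same valuation. Their product lies in
$K^\times$, because $G_K$ permutes them. Hence $k=(p-1)\,v(z(P))$ is an
integer. If $\zeta$ is a primitive $p$-th root of unity, then
$\varepsilon=z(P)/(\zeta-1)^k$ is a unit, and $I_\p$ fixes its residue class.
For $\sigma\in I_\p$ we have $\sigma(z(P))=z(\la(\sigma)P)$ and
$\sigma(\zeta-1)/(\zeta-1)\equiv\chi(\sigma)$. So \eqref{eq:z} gives
\[
1\equiv\sigma(\varepsilon)/\varepsilon
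\equiv\la(\sigma)\chi(\sigma)^{-k}\pmod\m ,
\]
that is, $\la=\chi^k$ on $I_\p$.

The $p-1$ numbers $uz(nP)$ are distinct roots in $\m$ of the integral series
$[p](T)/T=p+\cdots$. Dividing out their linear factors one at a time leaves
an integral series, so their product divides $p$. The valuation of this
product,
\[
s=k+(p-1)\,v(u),
\]
therefore satisfies $0<s\leq1$. Since $p-1$ is even, $s$ lies in
$\frac12\Z\cup\frac13\Z$, so $12s\in\{4,6,8,12\}$. Finally
$12s\equiv12k\pmod{p-1}$, because $12v(u)\in\Z$. Take $a_\p=12s$.
\end{proof}

\subsection{The theorem in the reducible case}\label{ssec:thm}

Let $m$ be the index of $G_p\cap\Fpx$ in $\Fpx$. Thus the homothety
$\gamma^n$ lies in $G_p$ if and only if $m$ divides $n$.

\begin{RedThm}
If $\phip$ is reducible and $p>(1+3^{3dh})^2$, then $m$ divides $8$ or $12$.
\end{RedThm}

This follows from the two lemmas below.

\begin{lemma}\label{lem:const}
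If $m$ divides neither $8$ nor $12$, then $\la^{12h}=\chi^{ah}$ on $G_K$ for
some $a\in\{0,4,8,12\}$.
\end{lemma}

\begin{proof}
For each $\p$ above $p$, choose $\sigma_\p\in I_\p$ with
$\chi(\sigma_\p)=\gamma$. By Proposition~\ref{prop:ap}, the matrix
$g_\p=\phip(\sigma_\p)^{12}$ has diagonal
$(\gamma^{a_\p},\gamma^{12-a_\p})$. Proposition~\ref{prop:borel}, applied to
$g_\p g_{\p'}^{-1}$, shows that
\[
m\mid a_\p-a_{\p'}\qquad\text{for all $\p$, $\p'$ above $p$.}
\]
Every nonzero difference of two elements of $\{0,4,6,8,12\}$ divides $8$ or
$12$. So all the $a_\p$ have the same value $a$. Moreover $a\neq6$, for
otherwise $g_\p^{\,p}$ would be the homothety $\gamma^6$, and $m$ would
divide $6$.

The character $\la^{12}\chi^{-a}$ is now unramified above $p$, and at the
other finite places by Corollary~\ref{cor:unr}. Being the square of a
character, it is trivial on complex conjugations. It therefore factors
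through the Galois group of the Hilbert class field of $K$, which has order
$h$.
\end{proof}

The last step follows \cite[\S3.3]{Dav}, with two changes. We work with an
integer trace instead of a norm from a quadratic field. We also twist before
applying Oesterl\'e's theorem, a familiar device (see for instance
\cite[\S4]{MJ1}) which accounts for the smaller bound.

\begin{lemma}\label{lem:bound}
If $\la^{12h}=\chi^{ah}$ with $a\in\{0,4,8,12\}$, then
$p\leq(1+3^{3dh})^2$.
\end{lemma}

\begin{proof}
We may assume that $p>43$. Replacing $(E,W)$ by $(E/W,E_p/W)$ changes $\la$
into $\chi\la^{-1}$ and $a$ into $12-a$. So it suffices to treat $a=0$ and
$a=4$.

Let $a=0$. The character $\la^2$ has order dividing $6h$, so the fixed field
$L$ of its kernel has degree at most $6dh$ over $\Q$. On $G_L$, the character
$\la$ takes values in $\{\pm1\}$, and the twist of $E$ over $L$ by this
character has an $L$-rational point of order $p$. Oesterl\'e's theorem gives
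the bound.

Let $a=4$. Take a place $\q$ above $2$, whose residue field has $q$ elements,
and put $R=q^{4h}$, so that $1<R\leq16^{dh}$. Let $\tau\in D_\q$ have degree
$1$ and put $\sigma=\tau^{12h}$. As $\chi(\tau)=q$, we have $\la(\sigma)=R$
and $\chi(\sigma)=R^3$ in $\Fp$. If $j(E)$ is not integral at $\q$,
Lemma~\ref{lem:local}(1) gives $R\equiv1$ or $R\equiv R^3\pmod p$, so $p$
divides $R^2-1$. Otherwise, Lemma~\ref{lem:local}(2) gives
$R^2-tR+R^3\equiv0\pmod p$ with $|t|\leq2R^{3/2}$. Then $p$ divides
$R^2+R-t$, and
\[
0<(R-\sqrt R)^2\leq R^2+R-t\leq(R+\sqrt R)^2 .
\]
In both cases,
$p\leq(R+\sqrt R)^2\leq(16^{dh}+4^{dh})^2\leq20^{2dh}<(1+3^{3dh})^2$.
\end{proof}

\end{document}
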